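# Minimum Seed Entropy for Exact Causal Simulation of Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simulator draws a random seed before it sees any input, and then answers each input as a deterministic function of the seed and of the inputs received so far. Its outputs must have exactly the law of a prescribed channel, for every input sequence. We characterize the least entropy of the seed, within $(1+\log e)/2\approx1.22$ bits, for every finite causal channel and every horizon. For $n$ uses of an arbitrary discrete memoryless channel, we prove that it equals $nh+\alpha\sqrt n+\beta\ln n+O(1)$, where $h$ is the largest row entropy and $\alpha,\beta$ are explicit. This solves the problem of the asymptotic seed rate, left open by Maniches, and identifies the channels whose excess over $nh$ is bounded. We also show that causality doubles the square-root term, and we determine the least size of the seed alphabet up to a polynomial factor.

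## I. Introduction

A randomized device that interacts with its environment can toss its coins as the inputs arrive. This is not possible when its randomness must be fixed beforehand, for instance when separate copies of the device must agree on every input sequence. The seed must then specify an answer on every branch of the input tree, although only one branch will be visited. We ask how much entropy this commitment costs when the behavior of the device must be reproduced exactly.

We answer in two steps. First, we consider an arbitrary causal channel and reduce the minimization over seeds to a control problem, with a loss bounded by an absolute constant. In the control problem, the inputs are chosen adaptively so that the self-information of the outputs exceeds a threshold. Second, we solve this problem for memoryless channels, with a bounded error.

The randomness needed to sample a distribution exactly is characterized by Knuth and Yao [1], and a sequential algorithm is given in [2]. Approximate simulation of channels is investigated in [3] and [4]. For a single channel use, exact simulation from a seed is the minimum-entropy coupling problem, which is NP-hard [5]. A greedy algorithm is proposed in [6], and additive approximation guarantees for the problem are obtained in [7], [8] and [9]. Compton, Katz, Qi, Greenewald and Kocaoglu [10] prove that the greedy coupling is within $(1+\log e)/2$ bits of a "profile" lower bound. Shkel and Yadav [11] state this lower bound in terms of the information spectrum. These results can be applied to a block of $n$ channel uses, but the resulting simulator needs the whole input block before it returns the first output.

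The causal problem also appears in game theory, where a channel is a behavior strategy and a seed is a mixed strategy. Kuhn's theorem [12] provides an equivalent mixed strategy, and Koller and Megiddo [13] bound its support by the size of the tree. Entropy constraints on strategies are studied in [14], and couplings of interactive systems in [15]. Maniches [16] introduces the least seed entropy $\mathsf C_n(W)$ for $n$ causal uses of a memoryless channel $W$. He leaves open the value of $\lim_n\mathsf C_n(W)/n$, and asks whether the excess over $n$ times the largest row entropy grows linearly. For the channel $W_0$ with rows $(\frac14,\frac34)$ and $(\frac12,\frac12)$, his bounds place the limit between $1$ and $1.2863$.

In this paper, we determine $\mathsf C_n(W)$ up to a bounded term for every $W$. In particular, the excess is never linear, and $\mathsf C_n(W_0)\le n+\log e$. Our one-shot theorem extends the analysis of [10] to causal channels, with a constant that does not depend on the horizon. The diffusion limit of the control problem is known from [17] and from Peng's $G$-normal distribution [18], and it also governs the feedback codes of [19]. Rates of convergence to this limit are obtained in [20]. To reach a bounded error, we construct a correction to the limit profile and an explicit barrier.

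Sec. II defines the model. Sec. III gives the one-shot characterization and two particular cases. Sec. IV treats memoryless channels, Sec. V treats the size of the seed alphabet, and Sec. VI concludes. The main proofs are in App. A–G.

## II. System model

The alphabets $\mathcal X$ and $\mathcal Y$ are finite, $\log$ is in base two and $\ln$ is the natural logarithm. The standard normal density is denoted by $\varphi$. For real random variables, $A\preceq B$ means that $\mathbb P(A>t)\le\mathbb P(B>t)$ for all $t$.

A *path* is a pair $\omega=(x^n,y^n)\in\Omega=\mathcal X^n\times\mathcal Y^n$. A *causal channel* with horizon $n$ is a product of conditional distributions, possibly with memory:
$$p(x^n,y^n)=\prod_{i=1}^nW_i(y_i|x^i,y^{i-1}).\tag{1}$$

**Definition 1.** A *response tree* $f$ is a family of maps $f_i:\mathcal X^i\to\mathcal Y$, $1\le i\le n$. It is identified with the set of paths such that $y_i=f_i(x^i)$ for all $i$. A *policy* $\tau$ is a family of maps $\tau_i:\mathcal Y^{i-1}\to\mathcal X$. It is identified with the set of paths such that $x_i=\tau_i(y^{i-1})$ for all $i$.

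The restriction of $p$ to a policy $\tau$ is a probability distribution, denoted by $\mathbb P_\tau$. It is the law of the path when $\tau$ selects the inputs.

**Definition 2.** An *exact realization* of $p$ consists of a finitely-valued seed $Z$ and response trees $f^z$ such that
$$\sum_zP_Z(z)\,\mathbf 1(\omega\in f^z)=p(\omega),\qquad\forall\omega\in\Omega.\tag{2}$$
The *seed entropy* $\mathsf C(p)$ is the minimum of $H(Z)$ over exact realizations. We write $\mathsf C_n(W)$ when $p$ consists of $n$ uses of a memoryless channel $W$.

Let $\imath(\omega)=-\log p(\omega)$ and $\imath_Z=-\log P_Z(Z)$, so that $H(Z)=\mathbb E[\imath_Z]$.

**Definition 3.** The *adaptive information spectrum* of $p$ and its integral are
$$V(t)=\max_\tau\mathbb P_\tau(\imath>t),\qquad \mathsf L(p)=\int_0^\infty V(t)\,dt.\tag{3}$$

The maximizing policy may depend on $t$. As a maximum of finitely many tail functions, $V$ is the tail function of a random variable $\Lambda\ge0$, and $\mathbb E[\Lambda]=\mathsf L(p)$. It is a step function, computed by backward induction:
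$$V(t)=\max_{x_1}\sum_{y_1}\cdots\max_{x_n}\sum_{y_n}p(x^n,y^n)\,\mathbf 1\big(p(x^n,y^n)<2^{-t}\big).\tag{4}$$

## III. Main results

### A. Characterization of the seed entropy

Let $G\ge0$ be a random variable, independent of all the others, with
$$\mathbb P(G\ge u)=\min\{\tfrac12,2^{-u}\}\quad(u>0),\qquad\text{so that}\quad\mathbb E[G]=\frac{1+\log e}{2}.\tag{5}$$

**Theorem 1 (Arbitrary causal channel).** *For every causal channel $p$:*

1. *Every exact realization satisfies $\Lambda\preceq\imath_Z$.*
2. *Some exact realization satisfies $\imath_Z\preceq\Lambda+G$. It can be computed with a number of arithmetic operations that is polynomial in $n|\Omega|$.*

*Consequently,*
$$\mathsf L(p)\le\mathsf C(p)\le\mathsf L(p)+\frac{1+\log e}{2}.\tag{6}$$

Assertion 1 is proved in App. A and assertion 2 in App. B. For $n=1$, (6) is the result of [10].

*Proof ideas:*

- A value of the seed is at most as likely as any path that it produces. This holds against every policy, which gives the converse.
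- The construction repeatedly removes the heaviest response tree that fits under the remaining probabilities. Backward induction provides a policy on which every remaining probability is at most the weight of this tree. All the remaining mass can be measured on this one policy, where the estimate of [10] applies.

**Remark 1 (Rényi entropies).** For $a>0$ and $a\ne1$, the functional $A\mapsto\frac1{1-a}\log\mathbb E[2^{(1-a)A}]$ is monotone for $\preceq$ and additive over independent sums. Hence the same seed is within $\frac1{1-a}\log(\frac12+\frac{2^{-a}}a)$ bits of the least Rényi entropy of order $a$, for all such $a$ simultaneously.

### B. Particular cases

The next two proofs use the weights $m_j$, residuals $r_j$, remaining masses $s_j$ and policies $\tau^j$ of App. B.

**Corollary 1 (Dyadic channels).** *If every nonzero $p(\omega)$ is an integer power of $1/2$, then $\mathsf C(p)=\mathsf L(p)$.*

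*Proof.* The weight $m_1$ is a value of $p$. Suppose that $m_1\ge\dots\ge m_{j-1}$ are powers of $1/2$. A residual $r_j(\omega)$ is a multiple of $m_{j-1}$ if $\omega$ belongs to an earlier tree, and equals $p(\omega)$ otherwise. Since $m_j\le m_{j-1}$ is a positive residual, it is also a power of $1/2$.

In (17), a path with $p(\omega)>2^{-t}$ belongs to an earlier tree and has residual at most $2^{-t}<m_{j-1}$. This residual is therefore zero, and (18)–(20) hold with $G=0$. ∎

**Corollary 2 (Number of paths).** *If every policy contains at most $N$ paths of positive probability, then $\mathsf C(p)\le\log N+\log e$.*

*Proof.* We have $s_j\le Nm_j$, so (18) gives $\mathbb P(\imath_Z\ge t)\le\min\{1,N2^{-t}\}$. Integrate over $t\ge0$. ∎

For the channel $W_0$, we take $N=2^n$. Together with the lower bound of [16, Prop. 12], which holds for $n\ge2$, this gives
$$n+\tfrac54-\tfrac38\log3\;\le\;\mathsf C_n(W_0)\;\le\;n+\log e.\tag{7}$$
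The seed rate of $W_0$ is therefore $1$, and the excess stays between $0.655$ and $1.443$ bits.

## IV. Memoryless channels

### A. Asymptotic expansion

Let $h=\max_xH(W(\cdot|x))$, and let $\mathcal X^\star$ be the set of inputs that attain this maximum. For $x\in\mathcal X$ and $Y\sim W(\cdot|x)$, define
$$\xi_x=-\log W(Y|x)-h,\qquad\sigma_x^2=\mathbb E[\xi_x^2],\qquad\kappa_x=\mathbb E[\xi_x^3].\tag{8}$$
Let $\sigma_+$ and $\sigma_-$ be the largest and smallest values of $\sigma_x$ on $\mathcal X^\star$. Let $\mathcal X_\pm=\{x\in\mathcal X^\star:\sigma_x=\sigma_\pm\}$ and $\delta_\pm=\max_{\mathcal X_\pm}\kappa_x-\min_{\mathcal X_\pm}\kappa_x$. We set
$$\alpha=\sqrt{\frac2\pi}\,(\sigma_+-\sigma_-),\qquad
\beta=\begin{cases}\dfrac1{3\sqrt{2\pi e}}\cdot\dfrac{\delta_+\sigma_+^{-3}+\delta_-\sigma_-^{-3}}{\sigma_+^{-1}+\sigma_-^{-1}}&\text{if }\sigma_->0,\\[2mm]0&\text{if }\sigma_-=0.\end{cases}\tag{9}$$

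**Theorem 2 (Memoryless channel).** *For every discrete memoryless channel $W$,*
$$\mathsf C_n(W)=nh+\alpha\sqrt n+\beta\ln n+O(1),\tag{10}$$
*where the bound on the last term depends only on $W$.*

App. C contains the estimates needed for the proof. App. D treats the case $\sigma_->0$ and App. E the case $\sigma_-=0$. We make no positivity or non-lattice assumption on $W$.

*Proof ideas:*

- In the limit, the policy uses a row of largest variance while the accumulated self-information is behind its target, and a row of smallest variance while it is ahead. This produces the term $\alpha\sqrt n$.
- Ties are broken by the third moments. With $k$ uses remaining, this gains about $\beta/k$, which sums to $\beta\ln n$.
- The other errors are absorbed by a barrier of small integral and by summable translations.

**Corollary 3 (Seed rate and bounded excess).** *We have $\lim_n\mathsf C_n(W)/n=h$. The excess $\mathsf C_n(W)-nh$ is bounded if and only if $(\sigma_x,\kappa_x)$ is constant on $\mathcal X^\star$. This holds in particular when a single row has the largest entropy.*

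*Proof.* By (10), the excess is bounded exactly when $\alpha=\beta=0$. The condition $\alpha=0$ means that $\sigma_x$ is constant on $\mathcal X^\star$. If this constant is zero, every $\kappa_x$ vanishes on $\mathcal X^\star$. Otherwise $\mathcal X_\pm=\mathcal X^\star$, and $\beta=0$ means that $\kappa_x$ is constant on $\mathcal X^\star$. ∎

### B. Examples

**Example 1 (Square-root excess).** Take as rows the two distributions of Meshalkin [21], namely $(\frac14,\frac14,\frac14,\frac14,0)$ and $(\frac12,\frac18,\frac18,\frac18,\frac18)$. Both have entropy $2$. The variable $\xi_x$ is zero for the first row and is a fair sign for the second. A policy therefore runs a simple random walk $S_k$, started at zero, for at most $n$ steps. It is optimal to stop as soon as the threshold is exceeded. Corollary 1 gives the exact value
$$\mathsf C_n(W)=2n+\mathbb E\Big[\max_{0\le k\le n}S_k\Big]=2n+\sqrt{2n/\pi}+O(1).$$

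**Example 2 (Logarithmic excess).** The first row has $4$ entries equal to $2^{-4}$, $20$ equal to $2^{-5}$ and $16$ equal to $2^{-7}$. The second row has one entry equal to $2^{-3}$, $20$ equal to $2^{-5}$, $16$ equal to $2^{-6}$ and three zeros. Both have entropy $5$ and $\sigma_x^2=3/4$, while $\kappa_x=\pm3/4$. Hence
$$\mathsf C_n(W)=5n+\frac{2}{3\sqrt{2\pi e}}\ln n+O(1).$$

### C. Comparison with non-causal simulation

Let $\mathsf C_n^{\rm nc}(W)$ be the least seed entropy when each output may depend on the whole input block.

**Proposition 1.** *For every discrete memoryless channel $W$,*
$$\mathsf C_n^{\rm nc}(W)=nh+\frac\alpha2\sqrt n+o(\sqrt n).\tag{11}$$

The proof is in App. F. Thus causality leaves the rate unchanged and doubles the square-root term.

## V. Size of the seed alphabet

A seed stored in a register of fixed length is measured by the number of its values. Let $\mathsf N_n(W)$ be the least such number over exact realizations of $n$ uses of $W$. Let $K$ be the largest number of nonzero entries in a row of $W$, and let $\nu=(n+1)^{|\mathcal X||\mathcal Y|}$.

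**Theorem 3 (Seed alphabet).** *For every discrete memoryless channel $W$, with arbitrary real entries,*
$$K^n\le\mathsf N_n(W)\le\nu\,\big(1+\nu\,nK^n\ln K\big).\tag{12}$$

The proof is in App. G. The bound of [13] is the size of the tree, which can be of order $(|\mathcal X||\mathcal Y|)^n$. In (12), the input alphabet affects only the polynomial factor.

## VI. Conclusion

The entropy of a seed that realizes a causal channel exactly is the integral of the adaptive information spectrum, within $(1+\log e)/2$ bits. For a memoryless channel, the rate is the largest row entropy. The excess is of order $\sqrt n$, of order $\ln n$ or bounded, according to the second and third moments of the self-information of the maximizing rows. We have not determined the bounded term in (10), and in particular the limit of $\mathsf C_n(W_0)-n$ remains unknown. Our construction runs in time polynomial in the size of the tree, which is exponential in $n$.

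## Appendix A. Converse proof of Theorem 1

Both directions use the following lemma. Its second part is the classical determinacy of finite games with perfect information.

**Lemma 1.**

1. *A response tree and a policy have exactly one path in common.*
2. *For every $r:\Omega\to\mathbb R$, there exist a number $m$, a response tree $f$ and a policy $\tau$ such that $r\ge m$ on $f$ and $r\le m$ on $\tau$.*

*Proof.* The equations $x_i=\tau_i(y^{i-1})$ and $y_i=f_i(x^i)$ determine $x_1,y_1,\dots,x_n,y_n$ in turn. This proves the first part.

For the second part, let $r^{(n)}=r$ and
$$r^{(i-1)}(x^{i-1},y^{i-1})=\min_{x_i}\max_{y_i}r^{(i)}(x^i,y^i),\qquad m=r^{(0)}.$$
Always selecting a maximizing $y_i$ defines a response tree, along whose paths $r^{(i)}$ is nondecreasing in $i$. Always selecting a minimizing $x_i$ defines a policy, along whose paths it is nonincreasing. ∎

We now apply the argument of [10], [11] to each policy. Fix an exact realization and a policy $\tau$, and let $\omega(z)$ be the path common to $f^z$ and $\tau$. Then
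$$\mathbb P(\imath_Z>t)\ge\mathbb P\big(\imath(\omega(Z))>t\big)\tag{13}$$
$$=\mathbb P_\tau(\imath>t).\tag{14}$$
Equation (13) holds because (2) gives $P_Z(z)\le p(\omega(z))$.

Equation (14) holds because, for $\omega\in\tau$, the events $\{\omega(Z)=\omega\}$ and $\{\omega\in f^Z\}$ coincide and have probability $p(\omega)$.

Maximizing over $\tau$ gives $\Lambda\preceq\imath_Z$. ∎

## Appendix B. Achievability proof of Theorem 1

The construction uses only that $p\ge0$ and that $p$ sums to one on every policy.

- *Initialization.* Let $r_1=p$ and $s_1=1$.
- *Step $j$.* If $s_j=0$, stop. Otherwise apply Lemma 1 to $r_j$, obtain $(m_j,f^j,\tau^j)$, and set
$$r_{j+1}(\omega)=r_j(\omega)-m_j\mathbf 1(\omega\in f^j),\qquad s_{j+1}=s_j-m_j.\tag{15}$$

*Exactness.* By induction,
$$r_j\ge0\qquad\text{and}\qquad\sum_{\omega\in\tau}r_j(\omega)=s_j\quad\text{for every policy }\tau.\tag{16}$$
Indeed, $r_j\ge m_j$ on $f^j$, and $f^j$ meets each policy exactly once. If $s_j>0$, then $m_j>0$, because $r_j\le m_j$ on $\tau^j$.

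The path common to $f^j$ and $\tau^j$ has residual exactly $m_j$, and step $j$ sets it to zero. The procedure therefore stops after at most $|\Omega|$ steps, each requiring one backward induction. Every path belongs to some policy, so by (16) the final residual vanishes everywhere. The seed with $P_Z(j)=m_j$ and trees $f^j$ thus satisfies (2).

The weights are nonincreasing. Indeed, on the path common to $f^{j+1}$ and $\tau^j$ we have $m_{j+1}\le r_{j+1}\le r_j\le m_j$.

*Spectrum of the seed.* Fix $t$, and let $j$ be the first index with $m_j\le2^{-t}$. If there is none, then $\mathbb P(\imath_Z\ge t)=0$.

Consider $\omega\in\tau^j$ with $p(\omega)>2^{-t}$. Since $r_j(\omega)\le m_j\le2^{-t}$, this path belongs to an earlier tree, whose weight exceeds $2^{-t}$. Hence
$$r_j(\omega)\le\min\{2^{-t},\,p(\omega)-2^{-t}\}\le p(\omega)\min\{\tfrac12,\,2^{-(t-\imath(\omega))}\}.\tag{17}$$
We obtain
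$$\mathbb P(\imath_Z\ge t)=s_j=\sum_{\omega\in\tau^j}r_j(\omega)\tag{18}$$
$$\le\sum_{\omega\in\tau^j}p(\omega)\,\mathbb P\big(G\ge t-\imath(\omega)\big)\tag{19}$$
$$\le\mathbb P(\Lambda+G\ge t).\tag{20}$$
Equation (18) follows from the monotonicity of the weights and from (16).

Equation (19) follows from (5) and (17) when $p(\omega)>2^{-t}$, and from $r_j\le p$ otherwise.

Equation (20) holds because $\imath\preceq\Lambda$ under $\mathbb P_{\tau^j}$, and adding an independent variable preserves this order.

This proves $\imath_Z\preceq\Lambda+G$. Taking expectations in both assertions gives (6). ∎

## Appendix C. Estimates for Theorem 2

### A. The recursion

Choose $b\ge1$ with $|\xi_x|\le b$ almost surely for all $x$. Write $\mathbb E[\xi_x]=-\Delta_x$, so that $\Delta_x=0$ on $\mathcal X^\star$ and $\Delta_x>0$ elsewhere. Let $V_k(t)=\max_\tau\mathbb P_\tau(\imath-kh>t)$ for $k$ channel uses. Conditioning on the first use gives
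$$V_0(t)=\mathbf 1(t<0),\qquad V_{k+1}(t)=\max_x\mathbb E\,V_k(t-\xi_x).\tag{21}$$
Define $M(u)=\int_{\mathbb R}(u(t)-\mathbf 1(t<0))\,dt$, so that $M(u(\cdot+a))=M(u)-a$. Since $V_n$ is the tail function of $\Lambda-nh$, Theorem 1 gives
$$\mathsf C_n(W)=nh+M(V_n)+O(1).\tag{22}$$

In the rest of this appendix, we assume $\sigma_->0$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $W$.

### B. The approximate solution

Let $(\sigma(z),\mathcal X(z))$ be $(\sigma_+,\mathcal X_+)$ for $z\ge0$ and $(\sigma_-,\mathcal X_-)$ for $z<0$. We abbreviate $\sigma(z)$ to $\sigma$ and define
$$q(z)=\gamma\,\varphi(z/\sigma),\qquad\gamma=\frac2{\sigma_++\sigma_-},\qquad\psi(z)=\int_z^\infty q.\tag{23}$$
The function $q$ is a continuous probability density with mean $\gamma(\sigma_+^2-\sigma_-^2)\varphi(0)=\alpha$. Hence $M(\psi)=\alpha$. Moreover,
$$\psi'=-q,\qquad\psi''=\frac{zq}{\sigma^2},\qquad\psi'''=\Big(1-\frac{z^2}{\sigma^2}\Big)\frac q{\sigma^2}\quad(z\ne0).\tag{24}$$

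The gain due to the third moments is
$$J(z)=\max_{x\in\mathcal X(z)}\Big(-\frac{\kappa_x\psi'''(z)}6\Big).\tag{25}$$
On the half-line $\pm z>0$, the positive and negative parts of $\psi'''$ both have integral $\gamma\varphi(1)/\sigma_\pm$. Therefore
$$\int_{\mathbb R}\frac J{\sigma^2}=\frac{\gamma\varphi(1)}6\Big(\frac{\delta_+}{\sigma_+^3}+\frac{\delta_-}{\sigma_-^3}\Big),\qquad\int_{\mathbb R}\frac q{\sigma^2}=\frac\gamma2\Big(\frac1{\sigma_+}+\frac1{\sigma_-}\Big).\tag{26}$$
By (9), the ratio of these integrals is $\beta$. Hence $\rho=2(\beta q-J)/\sigma^2$ has integral zero. Define
$$R(z)=-\int_z^\infty\rho,\qquad g(z)=q(z)\int_0^z\frac Rq.\tag{27}$$
Then $g(0)=0$, and $g'=R-zg/\sigma^2$ is continuous on $\mathbb R$. Differentiating once more gives
$$\sigma^2g''+(zg)'=2(\beta q-J),\qquad z\ne0.\tag{28}$$

We have $|\rho|\le C(1+z^2)q$. Since $\int\rho=0$, the function $R$ is a tail integral on both sides, so $|R|\le C(1+|z|)q$. On each open half-line, $\rho$ is locally Lipschitz with $|\rho'|\le C(1+|z|^3)q$. By (27) and (28), $g'$ is Lipschitz on $\mathbb R$, $g''$ is Lipschitz on each open half-line, and almost everywhere
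$$|g^{(j)}(z)|\le C(1+|z|^{j+2})\,q(z),\qquad 0\le j\le3.\tag{29}$$

With $\langle t\rangle=\sqrt{1+t^2}$, the approximate solution and the barrier are
$$\Psi_k(t)=\psi\Big(\frac t{\sqrt k}\Big)+\frac1{\sqrt k}\,g\Big(\frac t{\sqrt k}\Big),\qquad B_k(t)=k^{-3/4}e^{-\langle t\rangle/\sqrt k}.\tag{30}$$

### C. One-step estimates

We write $z=t/\sqrt k$, $q=q(z)$ and $\varepsilon=k^{-2}e^{-2|z|}$. The number $d$ satisfies $|d-\beta/k|\le1/k$. Every statement made "for large $k$" is uniform in $t$ and $d$.

We call $z$ *central* if $|z|\le k^{1/10}$. We use repeatedly the following consequence of Gaussian decay. A fixed polynomial times $q$, evaluated at any $z'$ with $|z'|\ge|z|/2-1$, is $O(e^{-2|z|})$. If $z$ is not central, it is even $O(\varepsilon)$.

**Lemma 2.** *Let $D_x=\mathbb E\,\Psi_k(t-\xi_x)-\Psi_{k+1}(t-d)$. There exist constants $w\ge b$ and $C$ such that the following holds for large $k$. For every $x\in\mathcal X^\star$,*
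$$D_x\le-\Big(d-\frac\beta k\Big)\frac q{\sqrt k}+C\varepsilon+Ck^{-3/2}\mathbf 1(|t|\le w).\tag{31}$$
*For some $x\in\mathcal X(z)$,*
$$D_x\ge-\Big(d-\frac\beta k\Big)\frac q{\sqrt k}-C\varepsilon-Ck^{-3/2}\mathbf 1(|t|\le w).\tag{32}$$
*For every $x\notin\mathcal X^\star$,*
$$D_x\le-\frac{\Delta_x\,q}{2\sqrt k}+C\varepsilon.\tag{33}$$

*Proof.* Regard $k$ as a real variable. The function $(k,t)\mapsto\Psi_k(t)$ has a locally Lipschitz gradient. Its second derivatives $\partial_k^2$, $\partial_k\partial_t$ and $\partial_t^2$ are bounded by $Ce^{-2|z|}$ times $k^{-2}$, $k^{-3/2}$ and $k^{-1}$ respectively, on the segment from $(k,t)$ to $(k+1,t-d)$. Since $d=O(1/k)$, we obtain for all $t$
$$\Psi_{k+1}(t-d)-\Psi_k(t)=\frac{zq}{2k}-\frac{(zg)'}{2k^{3/2}}+\frac{d\,q}{\sqrt k}+O(\varepsilon).\tag{34}$$

*Inputs in $\mathcal X^\star$.* Suppose that $|t|>b$, so that $[t-b,t+b]$ does not contain zero. Expanding $\psi$ to order three and $g$ to order two gives
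$$\mathbb E\,\Psi_k(t-\xi_x)-\Psi_k(t)=\frac{\sigma_x^2\psi''}{2k}+\frac1{k^{3/2}}\Big(\frac{\sigma_x^2g''}2-\frac{\kappa_x\psi'''}6\Big)+O(\varepsilon).$$
We subtract (34) and use (24) and (28):
$$D_x=(\sigma_x^2-\sigma^2)\Big(\frac{zq}{2\sigma^2k}+\frac{g''}{2k^{3/2}}\Big)+\frac1{k^{3/2}}\Big(-\frac{\kappa_x\psi'''}6-J\Big)-\Big(d-\frac\beta k\Big)\frac q{\sqrt k}+O(\varepsilon).\tag{35}$$

If $x\in\mathcal X(z)$, the first term of (35) vanishes and the second is nonpositive. The second also vanishes when $x$ attains the maximum in (25).

If $x\in\mathcal X^\star\setminus\mathcal X(z)$, then $(\sigma_x^2-\sigma^2)z\le-c|z|$. The sum of the first two terms of (35) is then at most
$$\Big(-\frac{c|z|}k+\frac{C(1+z^4)}{k^{3/2}}\Big)q.$$
Choose $w=\max\{b,2C/c\}$. For $|t|>w$, one half of the negative term dominates $Ck^{-3/2}$. For central $z$ and large $k$, the other half dominates $Cz^4k^{-3/2}$. For non-central $z$, the expression is $O(\varepsilon)$. This proves (31) and (32) when $|t|>w$.

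When $|t|\le w$, we have $\Psi_k''=O(k^{-3/2})$ on $[t-b,t+b]$, because $\psi''(z)=O(|z|)$. Since $\mathbb E[\xi_x]=0$, (34) gives $D_x=O(k^{-3/2})$. Thus (31) and (32) hold in this range too.

*Inputs outside $\mathcal X^\star$.* If $z$ is central and $k$ is large, then $q(z')\le2q(z)$ whenever $|z'-z|\le b/\sqrt k$. A first-order expansion, together with (29) and (34), gives
$$D_x=-\frac{\Delta_x\,q}{\sqrt k}+O\Big(\frac{(1+z^4)q}k\Big)+O(\varepsilon).$$
This implies (33), since $(1+z^4)/k\le2k^{-3/5}$. If $z$ is not central, both $D_x$ and $q$ are $O(\varepsilon)$, and (33) follows again. ∎

**Lemma 3.** *Let $\eta_x(t)=\mathbb E\langle t-\xi_x\rangle-\langle t\rangle$. There exists a constant $A>0$ such that, for any fixed $C$, for large $k$ and for all $x\in\mathcal X$,*
$$B_{k+1}(t-d)-\mathbb E\,B_k(t-\xi_x)\ge C\varepsilon-Ak^{-7/4}q+\frac{B_k(t)\,\eta_x(t)}{\sqrt k}.\tag{36}$$
*Moreover, $B_{k+1}(t-d)\ge B_k(t)/2$.*

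*Proof.* Let $\zeta=\langle t\rangle/\sqrt k$, so that $|z|\le\zeta\le|z|+1$. The function $\langle\cdot\rangle$ is 1-Lipschitz. Hence, for large $k$,
$$\ln\frac{B_{k+1}(t-d)}{B_k(t)}\ge-\frac3{4k}-\frac{|d|}{\sqrt k}+\zeta\Big(1-\sqrt{\frac k{k+1}}\Big)\ge\frac{\zeta/3-1}k.$$
This proves the last assertion. The inequality $e^u\le1+u+u^2$, valid for $|u|\le1$, gives
$$\frac{\mathbb E\,B_k(t-\xi_x)}{B_k(t)}\le1-\frac{\eta_x(t)}{\sqrt k}+\frac{b^2}k.$$
Using also $e^u\ge1+u$, the left side of (36) is at least
$$k^{-7/4}e^{-\zeta}\big(\zeta/3-1-b^2\big)+B_k(t)\,\eta_x(t)/\sqrt k.$$
Choose $A$ such that $Aq(z)\ge2+b^2$ for $|z|\le3(2+b^2)$. By separating the cases $\zeta\le3(2+b^2)$ and $\zeta>3(2+b^2)$, we find
$$e^{-\zeta}\big(\zeta/3-1-b^2\big)+Aq\ge e^{-|z|-1}.$$
Finally, $k^{-7/4}e^{-|z|-1}\ge C\varepsilon$ for large $k$. ∎

The function $\langle\cdot\rangle$ is strictly convex, 1-Lipschitz, and increasing on $[0,\infty)$. Jensen's inequality and the compactness of $[-w,w]$ therefore give
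$$\eta_x(t)\ge\begin{cases}c\,\mathbf 1(|t|\le w)&\text{if }x\in\mathcal X^\star\text{ and }\sigma_x>0,\\-\Delta_x\mathbf 1(t<0)&\text{if }x\notin\mathcal X^\star.\end{cases}\tag{37}$$

## Appendix D. Proof of Theorem 2 when $\sigma_->0$

Define $U_k^\pm=\Psi_k\pm B_k$ and $d_k^\pm=\beta/k\pm Ak^{-5/4}$. For $k\ge A^4$, both shifts satisfy the condition imposed on $d$. We claim that, for large $k$ and all $t$,
$$\min\Big\{1,\;\max_x\mathbb E\,U_k^+(t-\xi_x)\Big\}\le U_{k+1}^+(t-d_k^+),\tag{38}$$
$$\max_x\mathbb E\,U_k^-(t-\xi_x)\ge U_{k+1}^-(t-d_k^-).\tag{39}$$

*Proof of (38).* For $x\in\mathcal X^\star$, equations (31) and (36) give
$$\mathbb E\,U_k^+(t-\xi_x)-U_{k+1}^+(t-d_k^+)\le Ck^{-3/2}\mathbf 1(|t|\le w)-\frac{B_k(t)\,\eta_x(t)}{\sqrt k}.\tag{40}$$
By (37), the subtracted term is nonnegative, and it is at least $ck^{-5/4}$ when $|t|\le w$. The right side of (40) is therefore nonpositive for large $k$.

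For $x\notin\mathcal X^\star$, equations (33), (36) and (37) bound the same difference by
$$-\frac{\Delta_x\,q}{2\sqrt k}+Ak^{-7/4}q+\frac{\Delta_xB_k(t)}{\sqrt k}\,\mathbf 1(t<0).$$
For large $k$, this is nonpositive if $t\ge0$ or if $B_k(t)\le q/4$.

It remains to consider $t<0$ with $q<4B_k(t)$. Then $q<4k^{-3/4}$, so $|z|$ tends to infinity with $k$, uniformly over such $t$. Using $1-\psi(z)\le\sigma_-^2q/|z|$, together with (29) and (34), we get
$$1-\Psi_{k+1}(t-d_k^+)\le Cq\Big(\frac1{|z|}+\frac{1+z^2}{\sqrt k}+\frac{1+z^4}k\Big)+C\varepsilon.$$
The first term is $o(q)$ for central $z$ and $O(\varepsilon)$ otherwise. Since $q<4B_k(t)$ and $\varepsilon=o(B_k(t))$, the right side is at most $B_k(t)/2$ for large $k$. By the last assertion of Lemma 3, $U_{k+1}^+(t-d_k^+)\ge1$, and (38) holds.

*Proof of (39).* Take the input $x$ given by (32). By (36),
$$\mathbb E\,U_k^-(t-\xi_x)-U_{k+1}^-(t-d_k^-)\ge\frac{B_k(t)\,\eta_x(t)}{\sqrt k}-Ck^{-3/2}\mathbf 1(|t|\le w),$$
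which is nonnegative as in (40).

*Initialization.* We have $\min\{\psi,1-\psi\}\ge cq/(1+|z|)$. By (29), for large $k$ the term $|g(z)|/\sqrt k$ is at most $\min\{\psi,1-\psi\}$ when $z$ is central, and at most $B_k(t)$ otherwise. Hence $U_k^+\ge0$ and $U_k^-\le1$ everywhere.

Fix $k_0$ such that all the preceding statements hold for $k\ge k_0$. The barrier $B_{k_0}$ decays exponentially, whereas $\Psi_{k_0}(t)-\mathbf 1(t<0)$ has Gaussian decay. Thus, for some $t_0$, we have $U_{k_0}^+(t)\ge1$ when $t\le-t_0$ and $U_{k_0}^-(t)\le0$ when $t\ge t_0$. Also, $V_{k_0}(t)$ equals $1$ for $t<-bk_0$ and $0$ for $t\ge bk_0$. With $a_{k_0}^\pm=\pm(t_0+bk_0)$, the following inequalities hold for $k=k_0$ and all $t$:
$$V_k(t+a_k^+)\le U_k^+(t),\qquad V_k(t+a_k^-)\ge U_k^-(t).\tag{41}$$

*Induction.* Let $a_{k+1}^\pm=a_k^\pm+d_k^\pm$. The recursion (21) is monotone and commutes with translations, and $V_{k+1}\le1$. Hence (38) and (39) carry (41) from $k$ to $k+1$.

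*Integration.* We have
$$a_n^\pm=\beta\ln n+O(1),\qquad M(\Psi_n)=\alpha\sqrt n+\int g,\qquad\int B_n\le2n^{-1/4}.$$
Applying $M$ to (41) gives $M(V_n)=\alpha\sqrt n+\beta\ln n+O(1)$. With (22), this proves (10). ∎

## Appendix E. Proof of Theorem 2 when $\sigma_-=0$

Some input now has $\xi_x=0$ almost surely. Therefore $V_k(t)=1$ for all $t<0$ and all $k$.

### A. First case: $\sigma_+=0$

Each $\xi_x$ is either zero or bounded with negative mean. There exists $\theta>0$ such that $\mathbb E[e^{\theta\xi_x}]\le1$ for all $x$. Induction in (21) gives $V_n(t)\le e^{-\theta t}$. Hence $0\le M(V_n)\le1/\theta$, and (10) holds with $\alpha=\beta=0$.

### B. Second case: $\sigma_+>0$

We repeat the construction of App. C with $\sigma(z)=\sigma_+$ and $\mathcal X(z)=\mathcal X_+$ for all $z$, with $\gamma=2/\sigma_+$ and with $\beta=0$. The functions $q,\psi,J,R,g$ are still given by (23), (25) and (27), with $\rho=-2J/\sigma_+^2$. Now
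$$\psi(0)=1,\qquad g(0)=0,\qquad\int_0^\infty\psi=\sigma_+\sqrt{2/\pi}=\alpha.$$
The identity $\int\rho=0$ was used only to control $R$ as $z\to-\infty$. Thus (28) and (29) remain valid for $z\ge-1$, and Lemmas 2 and 3 remain valid for $t>0$.

*Upper bound.* For $t>0$, large $k$ and every $x$, we have
$$\mathbb E\,U_k^+(t-\xi_x)\le U_{k+1}^+(t-d_k^+).\tag{42}$$
The proof of (38) applies, except when $\xi_x=0$ almost surely and $0<t\le w$, where $\eta_x(t)=0$. In that case, $g(0)=0$ gives $(zg)'=O(z)=O(k^{-1/2})$. Then (34) yields $D_x\le-d\,q/\sqrt k+C\varepsilon$. This is (31) without its last term, so (42) follows from (36).

For $-b\le t\le0$ and large $k$, we have $U_k^+(t)\ge1-O(1/k)+\frac12k^{-3/4}\ge1$. As in App. D, $U_k^+\ge0$ for $t>0$. Fix a large $k_0$, and let $a_{k_0}^+=b(k_0+1)$ and $a_{k+1}^+=a_k^++d_k^+$. Then
$$V_k(t+a_k^+)\le U_k^+(t),\qquad t\ge-b,\ k\ge k_0.$$
Indeed, the left side vanishes at $k_0$. At step $k+1$, the inequality is trivial for $-b\le t\le0$. For $t>0$, it follows from (21) and from (42) applied at $t+d_k^+$. Since $a_n^+$ is bounded,
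$$M(V_n)\le a_n^++\int_0^\infty U_n^+=\alpha\sqrt n+O(1).$$

*Lower bound.* For $z\ge0$, we have $1-\psi(z)\ge c\min\{z,1\}$ and $|g(z)|\le C\min\{z,1\}$. Hence $U_k^-(t)\le1$ for $t\ge0$ and large $k$. Fix a large $k_0$, and choose $t_0\ge b+2$ such that $U_{k_0}^-(t)\le0$ for $t\ge t_0$. Let $a_{k_0}^-=-t_0$ and $a_{k+1}^-=a_k^-+d_k^-$, where $-1\le d_k^-<0$. Then
$$V_k(t+a_k^-)\ge U_k^-(t),\qquad t\ge0,\ k\ge k_0.$$
Indeed, the left side equals $1$ whenever $t<t_0$. This proves the inequality at $k_0$, and at every step for $0\le t\le b+1$. For $t>b+1$, the step from $k$ to $k+1$ follows from (21) and from (39) applied at $t+d_k^->b$. The proof of (39) remains valid there, because it uses an input in $\mathcal X_+$. Since $a_n^-$ is bounded,
$$M(V_n)\ge a_n^-+\int_0^\infty U_n^-=\alpha\sqrt n+O(1).$$
With (22), this completes the proof of Theorem 2. ∎

## Appendix F. Proof of Proposition 1

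Apply Theorem 1 with horizon one and alphabets $\mathcal X^n$ and $\mathcal Y^n$. It gives $\mathsf C_n^{\rm nc}(W)=nh+\sqrt n\,M(v_n)+O(1)$, where
$$v_n(z)=\max_{x^n}\mathbb P\Big(\sum_{i=1}^n\xi_{x_i}>z\sqrt n\Big)$$
and the summands are independent. Let $N$ be standard normal. We show that $v_n(z)$ converges to $\mathbb P(\sigma_+N>z)$ for $z>0$, and to $\mathbb P(\sigma_-N>z)$ for $z<0$.

Constant input sequences in $\mathcal X_\pm$ give the lower bound. For the upper bound, consider any subsequence along which the empirical distribution of a maximizing $x^n$ converges. If the limit gives positive mass to $\mathcal X\setminus\mathcal X^\star$, the mean of the sum is at most a negative multiple of $n$, and the probability tends to zero. Otherwise the mean is nonpositive, and the variance divided by $n$ tends to some $s^2\in[\sigma_-^2,\sigma_+^2]$. The central limit theorem, or Chebyshev's inequality if $s=0$, bounds the limit superior by $\mathbb P(sN>z)$. This is at most the claimed limit.

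Hoeffding's inequality gives $|v_n(z)-\mathbf 1(z<0)|\le e^{-z^2/(2b^2)}$, where for $z<0$ we use a constant sequence in $\mathcal X^\star$. By dominated convergence, $M(v_n)$ tends to $(\sigma_+-\sigma_-)/\sqrt{2\pi}=\alpha/2$. ∎

## Appendix G. Proof of Theorem 3

A constant input whose row has $K$ nonzero entries produces $K^n$ possible output sequences. They require distinct values of the seed, which proves the lower bound.

*Reduction to rational weights.* Consider the functions $r\ge0$ on $\Omega$ that vanish where $p$ vanishes, depend only on the joint type of $(x^n,y^n)$, and sum to one on every policy. They form a polytope that contains $p$, and it is described by at most $\nu$ variables, one for each type. Its dimension is at most $\nu-1$. By Carathéodory's theorem, $p$ is a convex combination of at most $\nu$ vertices.

A policy contains at most $K^n$ paths of positive probability. Each equality constraint therefore has nonnegative integer coefficients whose sum is at most $K^n$. The nonzero coordinates of a vertex solve a nonsingular square subsystem of size at most $\nu$. By Cramer's rule and Hadamard's inequality, they have a common denominator $Q\le K^{n\nu}$.

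*Decomposition of a vertex.* Apply the procedure of App. B to a vertex. We count its steps as in the analysis of greedy flow decompositions [22]. All residuals, weights and remaining masses are multiples of $1/Q$. Equation (16), applied to $\tau^j$, gives $s_j\le K^nm_j$. Hence
$$s_{j+1}\le(1-K^{-n})\,s_j\le e^{-jK^{-n}}.$$
The remaining mass is zero as soon as it is below $1/Q$. Each vertex is thus a mixture of at most $1+K^n\ln Q\le1+\nu nK^n\ln K$ response trees. Mixing these realizations over at most $\nu$ vertices proves (12). ∎
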